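\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cNb}{\bar{\mathcal{N}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\es}{\varnothing}

\begin{document}

\title[Localising cobordism categories with discs]{Localising two-dimensional
cobordism categories by capping off with discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juer and Tillmann determined the localisations of the closed, open and
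open-closed cobordism categories in dimension two, with and without
orientations, and from them the invertible topological field theories. We give
one short proof that covers all of these categories. Capping off cobordisms
with discs yields a cutting formula, and a single application of it evaluates
any connected surface. The only substantial input is the classification of
compact surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Since Atiyah's axioms \cite{Ati89}, a topological field theory (TFT) has been
understood as a symmetric monoidal functor from cobordisms to vector spaces.
The most basic examples are the invertible theories, which assign lines to
objects and isomorphisms to cobordisms. Physicists meet them as anomalies and
as phases of matter. Such a theory sees only the localisation of the cobordism
category, that is, the groupoid in which every cobordism has been made
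invertible.

In dimension two the localisation was found by Tillmann \cite{Til96} for the
closed oriented category and by Douglas \cite{Dou01} for the open-closed one.
Juer and Tillmann \cite{JT13} added the open and the non-orientable cases, and
determined the categories of invertible TFTs. All that survives is the Euler
characteristic and, in one situation, the number of free boundary circles.
Their proof describes the endomorphisms of the circle or the interval and
extracts relations from them, one category at a time.

A second route goes through the cut-and-paste groups of \cite{KKNO73}.
B\"okstedt and Svane \cite{BS14} presented the fundamental group of the closed
cobordism category by closed manifolds and the four-term relation
\begin{equation}\label{eq:skk}
 [VU]+[V'U']=[VU']+[V'U],\qquad U,U'\colon\es\to N,\quad V,V'\colon N\to\es .
\end{equation}
The version for discrete categories is due to Kreck, Stolz and Teichner. Their
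proof appears in \cite{Sze23}; see also \cite{RS18}. One then computes the
presented group, and passes to field theories through the classification of
Picard groupoids. Szegedy \cite{Sze23} does this for closed $r$-spin surfaces,
which include the oriented ones. Hoekzema, Stehouwer and Vesel\'a
\cite[Section 3]{HSV25} compute the presented group for open-closed surfaces,
and Merling, Raptis and Semikina \cite{MRS25} treat oriented cobordisms with
closed objects and free boundary in every dimension.

Our aim is a shorter proof of the full result of \cite{JT13}, and we borrow
from both routes. The functors $\Theta$ and $\omega$ below, and the use of
conjugation by discs, are taken from \cite{JT13}, which builds on \cite{Til96}.
Our cutting formula is the case of \eqref{eq:skk} in which $U'$ and $V'$ are
unions of discs. The relations that we derive between the sphere, the
projective plane and the disc are also known; compare \cite{JT13,HSV25}. What we
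add is the observation that discs do all the work. They give a one-line formula
for a retraction onto the automorphisms of $\es$, which replaces the
presentation theorem. They allow all handles to be cut off at once. They also
give a preferred basis of every line in an invertible theory, which replaces
both the theory of Picard groupoids and the categorical appendix of \cite{JT13}.

\medskip
\noindent{\bf Outline and results:}

We consider the following four categories and their oriented versions, which
carry a superscript $+$.
\begin{description}
\item[$\cK$] \emph{open-closed category:} all compact $1$-manifolds and all
cobordisms.
\item[$\cNb$] \emph{closed category with windows:} only circles in the objects,
with free boundary allowed.
\item[$\cN$] \emph{closed category:} only circles in the objects, with no free
boundary.
\item[$\cO$] \emph{open category:} only intervals in the objects, with no closed
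components in the cobordisms.
\end{description}

Section 2 defines these eight categories, the caps, and a functor $\theta$ built
from the Euler characteristic.

Section 3 proves the cutting formula. From it we deduce that $\theta$ identifies
the localisation, as a symmetric monoidal category, with $\Z\times\Z$ for $\cNb$
and $\cNb^+$, and with $\Z$ in the other six cases, see Theorem~\ref{thm:loc}.
This contains Theorems 3.6--3.12 of \cite{JT13}.

Section 4 shows that the invertible TFTs form, up to equivalence, the discrete
category $\C^\times\times\C^\times$ or $\C^\times$ respectively, see
Theorem~\ref{thm:tft}. This contains Theorem 4.3 of \cite{JT13}. Section 5
records the consequence for classifying spaces. No result of the papers
discussed above is used in the proofs.

\section{Cobordism categories and the functor $\theta$}

\subsection{The category $\cK$ and its subcategories}

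An object of $\cK$ is a compact $1$-manifold. A morphism $\Sigma\colon M\to N$
is a compact surface together with embeddings of $M$ and $N$ in
$\partial\Sigma$ that have disjoint images, taken up to homeomorphisms that
respect the embeddings. The rest of $\partial\Sigma$ is called \emph{free}.
Cobordisms are composed by gluing. Disjoint union makes $\cK$ symmetric
monoidal with unit $\es=\es\sqcup\es$, and the structure maps are mapping
cylinders of homeomorphisms. Everything below applies equally to the skeleton
used in \cite{JT13}.

The full subcategory on closed $1$-manifolds is $\cNb$. Here the free boundary
consists of circles, called \emph{windows}, and the cobordisms without windows
form $\cN$. The subcategory $\cO$ has unions of intervals as objects and
cobordisms without closed components as morphisms. In the oriented versions all
manifolds are oriented and all homeomorphisms preserve orientations. The target
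carries the boundary orientation and the source the opposite one. In the
notation of \cite{JT13}, $\cK^+=\mathcal S$, $\cN^+=\mathcal S\cap\cN$, and so on.

From now on $\cC$ is any one of these eight categories. We regard the sphere
$S^2$, the projective plane $P^2$ and the disc $D^2$ with free boundary as
endomorphisms of $\es$, whenever they belong to $\cC$. Since $S^2$ and $D^2$
admit reflections, no choice of orientation is involved.

\subsection{Caps}

For an object $M$, take the disjoint union of the cones on its components. Each
cone is a disc, which has a circle of $M$ as its whole boundary or an interval
of $M$ as an arc in its boundary. This surface defines two morphisms of $\cC$,
\[
 \alpha_M\colon\es\to M\qquad\text{and}\qquad\beta_M\colon M\to\es,
\]
with orientations dictated by $M$ in the oriented case. Clearly
$\alpha_{M\sqcup N}=\alpha_M\sqcup\alpha_N$, and $\alpha_\es=\beta_\es$ is the
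identity. For $\Sigma\colon M\to N$ we form the following endomorphisms of $\es$:
\[
 \widehat\Sigma=\beta_N\,\Sigma\,\alpha_M,\qquad S_N=\beta_N\,\alpha_N .
\]
Capping off a circle fills a hole, and capping off an interval does not change
the homeomorphism type of a surface. In particular $S_N$ consists of one $S^2$
for each circle of $N$ and one $D^2$ for each interval.

\subsection{The functor $\theta\colon\cC\to\Gamma$}

Let $c(M)$ and $i(M)$ count the circles and the intervals in $M$. For
$\Sigma\colon M\to N$ put
\[
 \Theta(\Sigma)=c(N)+i(N)-c(M)-\chi(\Sigma),
\]
and for $\Sigma$ in $\cNb$ or $\cNb^+$ let $\omega(\Sigma)$ be the number of
windows. The table below defines an abelian group $\Gamma$, a map $\theta$, and
one or two \emph{basic surfaces}. We view $\Gamma$ as a symmetric monoidal
category with one object.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|l}
 \cC & \Gamma & \theta & \text{basic surfaces} & \text{their values}\\ \hline
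 \cN & \Z & \Theta & P^2 & -1\\
 \cN^+ & \Z & \Theta/2 & S^2 & -1\\
 \cO,\ \cO^+,\ \cK,\ \cK^+ & \Z & \Theta & D^2 & -1\\
 \cNb & \Z\times\Z & (\Theta-\omega,\ \omega) & P^2,\ D^2 & (-1,0),\ (-2,1)\\
 \cNb^+ & \Z\times\Z & ((\Theta-\omega)/2,\ \omega) & S^2,\ D^2 & (-1,0),\ (-1,1)
\end{array}
\]

\begin{lemma}\label{lem:theta}
The map $\theta\colon\cC\to\Gamma$ is a strict symmetric monoidal functor. It
vanishes on every $\alpha_M$ and takes the basic surfaces to a basis of $\Gamma$.
\end{lemma}

\begin{proof}
For a composite along $N$ we have
$\chi(\Sigma'\Sigma)=\chi(\Sigma')+\chi(\Sigma)-i(N)$, which says that $\Theta$
is additive. So is $\omega$, because gluing along circles leaves the windows
alone. Both are additive under disjoint union, and both vanish on mapping
cylinders and on the $\alpha_M$. In $\cNb^+$ the number
$\chi(\Sigma)+c(M)+c(N)+\omega(\Sigma)$ is the Euler characteristic of a closed
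oriented surface. Hence $\Theta-\omega$ is even, and the divisions by $2$ are
legitimate. The last column of the table follows from $\Theta=-\chi$ on
endomorphisms of $\es$.
\end{proof}

\section{Localisations}

Let $\fC=\cC[\cC^{-1}]$ be the localisation. It has the same objects as $\cC$,
its morphisms are composites of classes $[\Sigma]$ of cobordisms and their
inverses, and every functor from $\cC$ to a groupoid factors uniquely through
it \cite{GZ67}. Let $A$ be the automorphism group of $\es$ in $\fC$. We begin
with the cutting formula.

\begin{proposition}\label{prop:cut}
The group $A$ is abelian, and is generated by the classes of connected surfaces
$X\colon\es\to\es$. Writing it additively, we have for all
$U\colon\es\to N$ and $V\colon N\to\es$ in $\cC$
\begin{equation}\label{eq:cut}
 [VU]=[\widehat U]+[\widehat V]-[S_N].
\end{equation}
\end{proposition}

\begin{proof}
Sending $f\colon M\to N$ to $\phi(f)=[\alpha_N]^{-1}f\,[\alpha_M]$ defines a
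functor $\phi\colon\fC\to A$ which is the identity on $A$. Inserting
$[\beta_N]^{-1}[\beta_N]$ gives, for every cobordism $\Sigma\colon M\to N$,
\[
 \phi[\Sigma]=[\beta_N\alpha_N]^{-1}[\beta_N\Sigma\,\alpha_M]
 =[S_N]^{-1}[\widehat\Sigma].
\]
The elements $\phi[\Sigma]$ generate $\phi(\fC)=A$, and hence so do the classes
of surfaces $\es\to\es$. Such surfaces compose by disjoint union, so they
commute and each is the product of its components. Finally, \eqref{eq:cut} is
the equation $[VU]=\phi[V]+\phi[U]$.
\end{proof}

\subsection{Connected surfaces}

We use the classification of surfaces \cite[Chapter I]{Mas77} in the following
form. Let $X$ be a compact connected surface.
\begin{enumerate}
\item[(a)] $X$ can be obtained from a sphere with $2g+k+w$ holes by joining $g$
pairs of holes with tubes, closing $k$ holes with M\"obius bands, and leaving
$w$ holes open. We allow a tube to be attached with either direction at each
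end, and call $(g,k,w)$ a \emph{description} of $X$. A surface may have several
descriptions.
\item[(b)] If $\partial X\neq\es$, then $X$ can be obtained from a disc by
attaching $1-\chi(X)$ bands along disjoint arcs of its boundary.
\end{enumerate}
Write $s=[S^2]$, $p=[P^2]$ and $d=[D^2]$.

\begin{lemma}\label{lem:conn}
Let $X\colon\es\to\es$ be a connected surface in $\cC$.
\begin{enumerate}
\item[(a)] If the circle is an object of $\cC$, then for every description
$(g,k,w)$ of $X$
\[
 [X]=(1-g)s+k(p-s)+w(d-s).
\]
Here $k=0$ if $P^2$ is not in $\cC$, and $w=0$ if $D^2$ is not in $\cC$.
\item[(b)] If the interval is an object of $\cC$ and $\partial X\neq\es$, then
$[X]=\chi(X)\,d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we cut once and apply \eqref{eq:cut}. If $X$ is oriented, then the
two pieces inherit its orientation and $N$ is oriented as the target of $U$.

(a) Let $U$ be the sphere with holes and $N$ its boundary. Let $V$ consist of
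the tubes, the M\"obius bands, and a collar on each of the $w$ open holes. Then
$X=VU$ and $\widehat U$ is a sphere, while $\widehat V$ consists of $g$ spheres,
$k$ projective planes and $w$ discs. Therefore
$[X]=s+(gs+kp+wd)-(2g+k+w)s$.

(b) Let $U$ be the disc, $V$ the union of the $b=1-\chi(X)$ bands, and $N$ the
$2b$ attaching arcs. Then $[X]=d+bd-2bd$.
\end{proof}

\subsection{Localisations of the eight categories}

As in \cite{JT13}, a monoidal functor is \emph{based} if it preserves the unit
strictly, and a natural transformation is \emph{based} if it is the identity at
the unit. In a \emph{based symmetric monoidal equivalence} the two functors are
based symmetric monoidal, and the two natural isomorphisms are based and
monoidal.

\begin{theorem}\label{thm:loc}
The functor $\theta$ induces a based symmetric monoidal equivalence
$\bar\theta\colon\fC\to\Gamma$. Thus the localisations of $\cN$, $\cN^+$, $\cO$,
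$\cO^+$, $\cK$ and $\cK^+$ are equivalent to $\Z$, and those of $\cNb$ and
$\cNb^+$ are equivalent to $\Z\times\Z$.
\end{theorem}

\begin{proof}
\emph{Step 1: The basic surfaces generate $A$.}
By Proposition~\ref{prop:cut} we need only consider connected surfaces. For
$\cO$ and $\cO^+$ the claim is then Lemma~\ref{lem:conn}(b). In the other cases
Lemma~\ref{lem:conn}(a) shows that $A$ is generated by those of $s,p,d$ that are
defined, which settles $\cN^+$ and $\cNb^+$.

In $\cN$ and $\cNb$, the Klein bottle has the two descriptions $(1,0,0)$ and
$(0,2,0)$. Hence $0=2p-s$, and $s$ is redundant.

In $\cK$ and $\cK^+$, the annulus has description $(0,0,2)$, and its class is
zero by Lemma~\ref{lem:conn}(b). Hence $s=2d$. In $\cK$ the M\"obius band, with
description $(0,1,1)$, likewise gives $0=p+d-s$. Hence $p=d$.

\smallskip
\emph{Step 2: $\bar\theta$ is fully faithful.}
By Step 1 and Lemma~\ref{lem:theta}, the homomorphism
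$\bar\theta\colon A\to\Gamma$ of abelian groups takes a list of generators to a
basis. It is therefore an isomorphism, and we denote its inverse by $\lambda$.
Now $\phi$ maps each morphism set of $\fC$ bijectively to $A$, and
$\bar\theta\phi=\bar\theta$ because $\theta(\alpha_M)=0$. So for all $M,N$ and
all $a\in\Gamma$ there is exactly one $f\colon M\to N$ in $\fC$ of \emph{degree}
$\bar\theta(f)=a$.

\smallskip
\emph{Step 3: The monoidal structure.}
By Step 2, a diagram in $\fC$ commutes as soon as its degrees agree. Disjoint
union therefore extends to $\fC$ by adding degrees, and this is the only
extension since cobordisms generate $\fC$. With it $\bar\theta$ is strict
symmetric monoidal, and so is $\lambda\colon\Gamma\to A\subset\fC$. We have
$\bar\theta\lambda=\mathrm{id}$. The morphisms $[\alpha_M]\colon\es\to M$ have
degree zero, so they form a based monoidal natural isomorphism
$\lambda\bar\theta\to\mathrm{id}$.
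\end{proof}

\section{Invertible TFTs}

The caps also trivialise every invertible theory, so the classification can be
read off directly. We keep the definition of \cite{JT13}.

\begin{definition}
An \emph{invertible TFT} on $\cC$ is a based symmetric monoidal functor $Z$ from
$\cC$ to the groupoid of complex lines, with structure isomorphisms
$Z_2\colon Z(M)\otimes Z(N)\to Z(M\sqcup N)$. These theories and the based
monoidal natural transformations between them form the category
$\cC\text{-TFT}^\times$.
\end{definition}

\begin{theorem}\label{thm:tft}
The category $\cC\text{-}\mathrm{TFT}^\times$ is equivalent to the discrete
category $\operatorname{Hom}(\Gamma,\C^\times)$. This is $\C^\times$ for $\cN$,
$\cN^+$, $\cO$, $\cO^+$, $\cK$ and $\cK^+$, and it is
$\C^\times\times\C^\times$ for $\cNb$ and $\cNb^+$.
\end{theorem}

\begin{proof}
A theory $Z$ factors through a functor $\bar Z$ on $\fC$, and so defines a
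homomorphism $\mu_Z=\bar Z\lambda\colon\Gamma\to\operatorname{Aut}(\C)=\C^\times$.
Every homomorphism $\mu$ occurs: send all objects to $\C$ and $\Sigma$ to
$\mu(\theta(\Sigma))$, and let $Z_2$ be multiplication.

Each line $Z(M)$ has the basis vector $e_M=Z(\alpha_M)(1)$, and for
$\Sigma\colon M\to N$ we have
\begin{equation}\label{eq:basis}
 Z(\Sigma)\,e_M=\mu_Z(\theta(\Sigma))\,e_N,\qquad
 Z_2(e_M\otimes e_N)=e_{M\sqcup N}.
\end{equation}
The first equation holds because $[\Sigma][\alpha_M]$ and
$[\alpha_N]\,\lambda(\theta(\Sigma))$ have the same degree, and hence are equal.
The second is naturality of $Z_2$ with respect to $(\alpha_M,\alpha_N)$, since
$Z_2$ is multiplication at $(\es,\es)$ by the unit axiom.

Let $Z'$ be another theory, with basis vectors $e'_M$. Naturality with respect
to $\alpha_M$ forces a based transformation $\tau\colon Z\to Z'$ to satisfy
$\tau_M(e_M)=e'_M$. Conversely, by \eqref{eq:basis} the isomorphisms defined by
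this rule are based and monoidal, and they are natural exactly when
$\mu_Z\theta=\mu_{Z'}\theta$. As the values of $\theta$ generate $\Gamma$, this
means $\mu_Z=\mu_{Z'}$. So there is exactly one morphism $Z\to Z'$ if
$\mu_Z=\mu_{Z'}$, and none otherwise. Hence $Z\mapsto\mu_Z$ is an equivalence.
\end{proof}

\section{On classifying spaces}

For a small category, the fundamental group of the classifying space at an
object is the automorphism group of that object in the localisation
\cite[\S1]{Qui73}. Taking a small model of $\cC$, we obtain the following from
Theorem~\ref{thm:loc} and the table in Section 2.

\begin{corollary}
The functor $\theta$ induces an isomorphism $\pi_1(B\cC)\cong\Gamma$. Under these
isomorphisms the forgetful functor $\cN^+\to\cN$ induces multiplication by
$2$. \qed
\end{corollary}

Our argument gives no information on the higher homotopy groups. These need not
vanish: Steinebrunner \cite{Ste21} has shown that $B\cN^+$ is equivalent to a
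circle rationally but not integrally.

\begin{thebibliography}{KKNO73}

\bibitem[Ati89]{Ati89}
M.~Atiyah, \emph{Topological quantum field theories}, Inst. Hautes \'Etudes Sci.
Publ. Math. \textbf{68} (1989), 175--186.

\bibitem[BS14]{BS14}
M.~B\"okstedt and A.~M. Svane, \emph{A geometric interpretation of the homotopy
groups of the cobordism category}, Algebr. Geom. Topol. \textbf{14} (2014);
arXiv:1208.3370.

\bibitem[Dou01]{Dou01}
C.~Douglas, \emph{Notes on the open $(1+1)$-dimensional cobordism category}, in:
MSc (Res) Thesis, University of Oxford, 2001.

\bibitem[GZ67]{GZ67}
P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory},
Springer-Verlag, 1967.

\bibitem[HSV25]{HSV25}
R.~S. Hoekzema, L.~Stehouwer and S.~Vesel\'a, \emph{SKK groups of manifolds and
non-unitary invertible TQFTs}, arXiv:2504.07917 (2025).

\bibitem[JT13]{JT13}
R.~Juer and U.~Tillmann, \emph{Localisations of cobordism categories and
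invertible TFTs in dimension two}, Homology Homotopy Appl. \textbf{15} (2013);
arXiv:1307.6886.

\bibitem[KKNO73]{KKNO73}
U.~Karras, M.~Kreck, W.~D. Neumann and E.~Ossa, \emph{Cutting and pasting of
manifolds; SK-groups}, Publish or Perish, 1973.

\bibitem[Mas77]{Mas77}
W.~S. Massey, \emph{Algebraic topology: an introduction}, Graduate Texts in
Mathematics, vol.~56, Springer-Verlag, 1977.

\bibitem[MRS25]{MRS25}
M.~Merling, G.~Raptis and J.~Semikina, \emph{Parametrized scissors congruence
$K$-theory of manifolds and cobordism categories}, arXiv:2504.01810 (2025).

\bibitem[Qui73]{Qui73}
D.~Quillen, \emph{Higher algebraic $K$-theory: I}, in: Algebraic $K$-theory I,
Lecture Notes in Math., vol.~341, Springer-Verlag, 1973.

\bibitem[RS18]{RS18}
C.~Rovi and M.~Schoenbauer, \emph{Relating cut and paste invariants and TQFTs},
arXiv:1803.02939 (2018).

\bibitem[Ste21]{Ste21}
J.~Steinebrunner, \emph{The surface category and tropical curves},
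arXiv:2111.14757 (2021).

\bibitem[Sze23]{Sze23}
L.~Szegedy, \emph{On invertible $2$-dimensional framed and $r$-spin topological
field theories}, Homology Homotopy Appl. \textbf{25} (2023); arXiv:1907.09428.

\bibitem[Til96]{Til96}
U.~Tillmann, \emph{The classifying space of the $1+1$ dimensional cobordism
category}, J. Reine Angew. Math. \textbf{479} (1996), 67--75.

\end{thebibliography}

\end{document}
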